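# Universality along the zeros of L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unconditionally that Voronin's theorem remains true when the shifts are restricted to the ordinates of the zeros of the Riemann zeta function, or of an $L$-function of any degree. In fact, a holomorphic function is universal along such ordinates if and only if it is universal. For the zeros of $\zeta$, we also determine the density of the good shifts and obtain a two-term asymptotic formula for the discrete mean square, without the Riemann hypothesis.

## 1. Introduction

In 1975, Voronin [Vo] discovered that the vertical translates of $\zeta$ approximate every zero-free holomorphic function in the strip $\Omega_0=\{1/2<\Re s<1\}$. In its modern form (see [St]), his result reads as follows.

**Voronin's theorem.** *Suppose that $K\subset\Omega_0$ is compact and $\mathbb C\setminus K$ is connected. If $f$ is continuous and zero-free on $K$ and holomorphic in its interior, then for every $\varepsilon>0$ the set*
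$$\Big\{\tau\ge0:\ \sup_{s\in K}|\zeta(s+i\tau)-f(s)|<\varepsilon\Big\}$$
*has positive lower density.*

A function $D$, holomorphic in an open vertical strip $\Omega$, is **universal** if this statement holds with $(D,\Omega)$ in place of $(\zeta,\Omega_0)$. It is **universal along** a sequence $(\tau_k)$ if, for the same $K$, $f$ and $\varepsilon$,
$$\liminf_{N\to\infty}\frac1N\,\#\Big\{k\le N:\ \sup_{s\in K}|D(s+i\tau_k)-f(s)|<\varepsilon\Big\}>0 .$$
In both cases we add the word **strongly** when $f$ is allowed to vanish.

Reich [Re] proved that $\zeta$ is universal along arithmetic progressions. It is natural to ask whether $\zeta$ is also universal along the ordinates $0<\gamma_1\le\gamma_2\le\cdots$ of its own zeros. Garunkštis, Laurinčikas and Macaitienė [GLM] and Garunkštis and Laurinčikas [GL1] gave two conditional answers.

**Theorem A.** *Let $h>0$. Then $\zeta$ is universal along $(h\gamma_k)$, provided that either the Riemann hypothesis holds, or for some $c>0$*
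$$\#\big\{(k,l):\ \gamma_k,\gamma_l\le T,\ |\gamma_k-\gamma_l|<c/\log T\big\}=O(T\log T).\tag{1.1}$$

Condition (1.1) is known in this subject as the weak Montgomery conjecture. It is also assumed in later extensions of Theorem A; see Nakai [Na] and the recent account in [En]. Sourmelidis, Srichan and Steuding [SSS] obtained an unconditional result, which applies to $a$-points of functions in the Selberg class, but it concerns a suitably chosen subsequence of the ordinates.

The usual proof of discrete universality needs the shifts to be uniformly distributed modulo one, as well as a discrete mean square estimate. For the zeros of an $L$-function of large degree, even uniform distribution is only known under hypotheses on the zeros (see [AM]). We show that neither ingredient is necessary.

By an **$L$-function** we mean a nonzero Dirichlet series $L(s)=\sum a_nn^{-s}$, absolutely convergent in some half-plane, with the following two properties. It becomes entire of finite order after multiplication by a nonzero polynomial, and
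$$\xi(s):=Q^s\prod_{i=1}^r\Gamma(\lambda_is+\mu_i)\,L(s)\quad\text{satisfies}\quad \xi(s)=\omega\,\overline{\xi(1-\bar s)},$$
where $r\ge1$, $Q,\lambda_i>0$, $\mu_i\in\mathbb C$ and $|\omega|=1$. Its degree is $d=2\sum\lambda_i$. We assume no Euler product and no Ramanujan bound.

The **ordinates** of $L^{(j)}-a$ are the positive imaginary parts of its zeros in a fixed, sufficiently wide vertical strip, listed in nondecreasing order with multiplicity. Widening the strip adds only finitely many terms (Proposition 3.2).

**Theorem 1.1.** *Let $L$ be an $L$-function, let $j\ge0$, $a\in\mathbb C$ and $h>0$, and let $(\gamma_k)$ be the ordinates of $L^{(j)}-a$. A function holomorphic in a vertical strip is universal along $(h\gamma_k)$ if and only if it is universal. The same is true for strong universality.*

**Corollary 1.2.** *The conclusion of Theorem A holds unconditionally. It also holds for the ordinates of the Dedekind zeta function of any number field, and for those of the $L$-function of any unitary cuspidal automorphic representation of $\mathrm{GL}(n)$.*

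The proof also gives a reformulation of the Riemann hypothesis in terms of the ordinates alone.

**Corollary 1.3.** *Let $(\gamma_k)$ be the ordinates of $\zeta$. The Riemann hypothesis holds if and only if, for every compact $K\subset\Omega_0$ and every $\varepsilon>0$, the indices $k$ with $\sup_K|\zeta(s+i\gamma_k)-\zeta(s)|<\varepsilon$ have positive lower density.*

For the zeros of $\zeta$ we can be more precise.

**Theorem 1.4.** *Let $(\gamma_k)$ be the ordinates of $\zeta$ and let $h>0$.*

*(a) Let $K$ and $f$ be as in Voronin's theorem. For all but countably many $\varepsilon>0$, the indices $k$ with $\sup_K|\zeta(s+ih\gamma_k)-f(s)|<\varepsilon$ have a natural density. It equals the density of the set in Voronin's theorem.*

*(b) Let $\gamma_1^*<\gamma_2^*<\cdots$ be the distinct positive ordinates of the zeros on the critical line. Every (strongly) universal function is (strongly) universal along $(h\gamma_k^*)$.*

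Under the Riemann hypothesis, Garunkštis and Laurinčikas [GL2] found an asymptotic formula for the discrete mean square of $\zeta$ over its ordinates. We obtain two main terms unconditionally.

**Theorem 1.5.** *Fix $s\in\Omega_0$ and put $\sigma=\Re s$. As $T\to\infty$,*
$$\sum_{\gamma_k\le T}|\zeta(s+i\gamma_k)|^2=\zeta(2\sigma)\frac{T}{2\pi}\log\frac{T}{2\pi e}+\zeta(2\sigma)\,\frac T\pi\,\Re\frac{\zeta'}{\zeta}\Big(s+\frac12\Big)+o(T).$$

### Organisation of the paper

- Section 2 restates universality in terms of flows and collects the classical results that we use.
- Section 3 counts zeros in windows of fixed length.
- Section 4 passes from continuous to discrete shifts, and proves Theorem 1.1, its corollaries and Theorem 1.4.
- Section 5 proves Theorem 1.5.
- Section 6 shows that (1.1) itself follows from an estimate of Fujii, treats faster shifts and raises two questions.

### Notation

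We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ when both $f\lesssim g$ and $g\lesssim f$. For a measurable set $E$, we put $d_T(E)=|E\cap[0,T]|/T$. The space $H(\Omega)$ carries the topology of locally uniform convergence.

## 2. Preliminaries

### 2.1. Universality and flows

A **flow** on a metric space $X$ is a jointly continuous action $(t,x)\mapsto U_tx$ of $\mathbb R$. We call $y$ a **frequent point** of the orbit of $x$ if $\{t\ge0:U_tx\in V\}$ has positive lower density for every open set $V\ni y$. We call it a frequent point **along** $(\tau_k)$ if the same holds for the sets of integers $\{k:U_{\tau_k}x\in V\}$.

Our main example is $X=H(\Omega)$ with $U_tg=g(\cdot+iht)$, where $h>0$ is fixed.

**Lemma 2.1.** *A function $D\in H(\Omega)$ is universal if and only if $e^P$ is a frequent point of its orbit for every polynomial $P$. It is universal along $(h\tau_k)$ if and only if every $e^P$ is a frequent point along $(\tau_k)$. For strong universality, the same statements hold with $P$ in place of $e^P$.*

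*Proof.* Dilating a set by $h$ does not change its lower density. Every neighbourhood of $g_0\in H(\Omega)$ contains a set $\{g:\sup_K|g-g_0|<\varepsilon\}$ with $K$ a closed rectangle. This proves necessity.

Conversely, let $K$, $f$, $\varepsilon$ be given. By Mergelyan's theorem, the open set $\{g:\sup_K|g-f|<\varepsilon\}$ contains a polynomial. If $f$ is zero-free, then it has a continuous logarithm on $K$, because $\mathbb C\setminus K$ is connected. Applying Mergelyan's theorem to this logarithm, we see that the same open set contains some $e^P$. ∎

We use two results of Bagchi [Ba] (see also [St]).

**(B1)** The measures $\frac1T\int_0^T\delta_{\zeta(\cdot+i\tau)}\,d\tau$ converge weakly to a probability measure on $H(\Omega_0)$.

**(B2)** The Riemann hypothesis holds if and only if $\zeta$ is a frequent point of its own orbit in $H(\Omega_0)$.

### 2.2. Limits of subharmonic functions

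The Riesz measure of a subharmonic function $u$ is $\Delta u/2\pi$. For $u=\log|F|$, it is the counting measure of the zeros of $F$. The following lemma is [Ho, Theorem 4.1.9], together with the resulting vague convergence of the Riesz measures.

**Lemma 2.2.** *Let $(u_n)$ be subharmonic in a domain, locally uniformly bounded above, and bounded below at some point. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence, the Riesz measures satisfy*
$$\mu(R)\le\liminf\mu_n(R)\le\limsup\mu_n(R)\le\mu(\overline R)<\infty$$
*for every relatively compact open set $R$.*

### 2.3. Classical estimates for the zeta function

The facts below are not needed for Theorem 1.1. Let $N(t)$ be the number of ordinates of $\zeta$ in $(0,t]$, and write
$$N(t)=\frac{\theta(t)}\pi+1+S(t),\qquad S_1(t)=\int_0^tS(u)\,du.$$
Here $\theta$ is the Riemann–Siegel function, so that $\theta'(t)=\frac12\log\frac t{2\pi}+O(t^{-2})$.

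**(Z1)** We have $S(t),S_1(t)=O(\log t)$ by [Ti, Chapter IX], and $\int_0^T|S_1(t)|^4dt\lesssim T$ by Selberg [Se2].

**(Z2)** If $\Phi$ is positive and increases to infinity, then the set of $t$ for which $(t,t+\Phi(t)/\log t)$ contains no $\gamma_k^*$ has density zero (Selberg [Se1]).

**(Z3)** For fixed $x>1$,
$$\sum_{\gamma_k\le T}x^{i\gamma_k}=-\frac{\Lambda(x)}{2\pi\sqrt x}\,T+O\Big(\frac T{\log T}\Big),$$
where $\Lambda(x)=0$ unless $x$ is a prime power.

We recall the proof of (Z3), following Ford and Zaharescu [FZ]. Landau's formula states that $\sum x^\rho=-\Lambda(x)T/2\pi+O(\log T)$, the sum being over the zeros $\rho=\beta+i\gamma$ with $0<\gamma\le T$. The symmetry $\rho\mapsto1-\bar\rho$ gives
$$x^{-1/2}\sum x^\rho=\sum x^{i\gamma}\cosh\big((\beta-\tfrac12)\log x\big).$$
Finally, $\sum(\beta-\frac12)^2\lesssim T/\log T$ by Selberg's bound $N(\sigma,T)\lesssim T^{1-(\sigma-1/2)/4}\log T$ from [Se2].

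**(Z4)** For every $\sigma_1>1/2$, we have $\int_T^{2T}|\zeta(\sigma+it)|^2dt\lesssim T$ uniformly in $\sigma\ge\sigma_1$. For each $\sigma\in(1/2,1)$ there is $\eta>0$ such that
$$\int_0^T|\zeta(\sigma+it)|^2dt=\zeta(2\sigma)T+O(T^{1-\eta}).$$

**(Z5)** Put $\zeta_m(s)=\sum_{n\le m}n^{-s}$. For every compact interval $J\subset(1/2,1)$,
$$\limsup_{T\to\infty}\sup_{\sigma\in J}\frac1T\int_0^T|\zeta(\sigma+it)|^4dt<\infty,\qquad
\lim_{m\to\infty}\limsup_{T\to\infty}\sup_{\sigma\in J}\frac1T\int_0^T|(\zeta-\zeta_m)(\sigma+it)|^2dt=0 .$$

For (Z4) and the fourth moment, see [Ti, Chapter VII]. The last limit is classical too. A short proof, based on Landau's mean value theorem, is given by Bayart and Kouroupis [BK, Section 3.3].

## 3. Zeros in windows of fixed length

### 3.1. The class $\mathcal Z$

We only need to know the size of a function far to the left and far to the right.

**Definition 3.1.** A meromorphic function $F$ on $\mathbb C$ belongs to $\mathcal Z$ if there are $A<1/2<B$ and $C,d>0$ such that, as $t\to+\infty$ and uniformly in $\sigma$:

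- (a) $|F(\sigma+it)|\le t^C$ for $A-1\le\sigma\le B+1$;
- (b) $\log|F(\sigma+it)|=o(\log t)$ for $B\le\sigma\le B+1$;
- (c) $\log|F(\sigma+it)|=\big(d(\frac12-\sigma)+o(1)\big)\log t$ for $A-1\le\sigma\le A$.

The ordinates $(\gamma_k)$ of $F$ are the positive imaginary parts of its zeros in $A<\Re s<B$, counted with multiplicity. We set
$$n_\delta(t)=\#\{k:\ t<\gamma_k<t+\delta\}.$$

**Proposition 3.2.** *If $L$ is an $L$-function of degree $d$, then $F=L^{(j)}-a$ belongs to $\mathcal Z$. Any sufficiently large $-A$ and $B$ are admissible.*

*Proof.* There is $B_0>0$ such that, for $\sigma\ge B_0$, the first nonzero term of $L$ is at least twice the sum of the moduli of the others. Thus $|L|\asymp1$ and $L'/L=O(1)$ on each vertical strip of finite width in this half-plane.

Write the functional equation as $L(s)=H(s)\overline{L(1-\bar s)}$. In any fixed vertical strip, Stirling's formula gives $|H|\asymp t^{d(1/2-\sigma)}$ and $H'/H=-d\log t+O(1)$. Hence, if $A\le-B_0$,
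$$|L(s)|\asymp t^{d(1/2-\sigma)},\qquad \frac{L'}{L}(s)=-d\log t+O(1)\qquad(A-2\le\sigma\le A+1).$$
By Cauchy's estimates, each derivative of $L'/L$ is bounded for $A-1\le\sigma\le A$. In that strip we therefore have $L^{(j)}=(-d\log t)^j(1+o(1))L$. This tends to infinity, so the constant $a$ is negligible and (c) holds.

In particular, $F$ is a nonzero Dirichlet series. Its first nonzero term dominates for large $\sigma$, which gives (b). Property (a) follows from the Phragmén–Lindelöf principle for $L$ and from Cauchy's estimates. ∎

### 3.2. Every window contains many zeros

Let $F\in\mathcal Z$ and $\Sigma=\{A-1<\Re s<B+1\}$. For large $T$, the function
$$u_T(s)=\frac{\log|F(s+iT)|}{\log T}$$
is subharmonic in $\Sigma\cap\{|\Im s|<T/2\}$. Let $\mu_T$ be its Riesz measure. By (b) and (c), $F$ has no zeros of large ordinate in the two side strips. So, for fixed $\delta>0$ and large $T$,
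$$\frac{n_\delta(T)}{\log T}=\mu_T(R_\delta),\qquad R_\delta=\Big\{A-\frac12<\Re s<B+\frac12,\ \ 0<\Im s<\delta\Big\}.\tag{3.1}$$

By Lemma 2.2 and a diagonal argument, every sequence $T_n\to\infty$ has a subsequence along which $u_{T_n}$ converges in $L^1_{\rm loc}(\Sigma)$ to a subharmonic function $u$. Definition 3.1 gives
$$u\le C\ \text{ on }\Sigma,\qquad u=0\ \text{ for }\sigma>B,\qquad u=d\big(\tfrac12-\sigma\big)\ \text{ for }\sigma<A.\tag{3.2}$$
These relations first hold almost everywhere. They then hold everywhere, since a subharmonic function is the limit of its averages over shrinking discs.

**Theorem 3.3.** *Let $F\in\mathcal Z$ and $\delta>0$. Then $n_\delta(T)\asymp\log T$ for all sufficiently large $T$, with constants depending on $F$ and $\delta$.*

For $F=\zeta$, this is [Ti, Theorem 9.14], a companion to Littlewood's theorem that the gaps between ordinates tend to zero. Littlewood's theorem was extended to $a$-points in [SSS].

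*Proof.* Otherwise $n_\delta(T_n)/\log T_n$ tends to $0$ or to $\infty$ along some sequence $T_n\to\infty$. We may assume that $u_{T_n}\to u$, with Riesz measure $\mu$. By (3.1) and Lemma 2.2, the limit $\infty$ is impossible, and the limit $0$ forces $\mu(R_\delta)=0$.

In the latter case $u$ is harmonic in the rectangle $R_\delta$. By (3.2), it vanishes on the open part where $\sigma>B$, so it vanishes on the whole rectangle. But $u=d(\frac12-\sigma)>0$ on the part where $\sigma<A$, a contradiction. ∎

### 3.3. Almost every window contains the expected number

A mean square bound determines the limit $u$ for almost all heights.

**Theorem 3.4.** *Let $F\in\mathcal Z$. Assume that for every $\sigma_1\in(1/2,B)$ and all large $T$,*
$$\int_{\sigma_1}^B\int_T^{2T}|F(\sigma+it)|^2\,dt\,d\sigma\lesssim T.\tag{3.3}$$
*Then, for all $\delta,\eta>0$, the set*
$$E=\Big\{t\ge2:\ \Big|\frac{n_\delta(t)}{\log t}-\frac{d\delta}{2\pi}\Big|>\eta\Big\}$$
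*has density zero.*

*Proof.* For large integers $n$, put
$$I_n(t)=\int_{1/2+1/n}^B\int_{-n}^n|F(\sigma+it+iy)|^2\,dy\,d\sigma .$$
For each fixed $n$, (3.3) and Markov's inequality show that $\{t:I_n(t)>t^{1/n}\}$ has density zero. If $E$ has positive upper density, we can therefore choose $T_n\in E$ with $T_n\to\infty$ and $I_n(T_n)\le T_n^{1/n}$. We pass to a subsequence along which $u_{T_n}\to u$.

On each compact subset of $\{1/2<\sigma<B\}$, the submean inequality gives $|F(s+iT_n)|^2\lesssim T_n^{1/n}$. Together with (3.2), this shows that $u\le0$ for $1/2<\sigma<B+1$. Since $u=0$ for $\sigma>B$, the maximum principle yields $u=0$ for all $\sigma>1/2$.

Next, $u$ is bounded above, so the three-lines theorem applies. We use it between a line $\sigma=\sigma_-\in(A-1,A)$ and a line $\sigma=\sigma_+>1/2$, and let $\sigma_+\downarrow1/2$. This gives $u\le d(\frac12-\sigma)$ for $\sigma<1/2$. Equality holds for $\sigma<A$, so by the maximum principle it holds for all $\sigma<1/2$.

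Thus $u=d\max(\frac12-\sigma,0)$, and $\mu$ is $d/2\pi$ times length on the critical line. In particular $\mu(R_\delta)=\mu(\overline{R_\delta})=d\delta/2\pi$. By (3.1) and Lemma 2.2, $n_\delta(T_n)/\log T_n\to d\delta/2\pi$. This contradicts $T_n\in E$. ∎

By (Z4) and Cauchy's estimates, (3.3) holds for every $F=\zeta^{(j)}-a$.

## 4. From continuous to discrete shifts

### 4.1. A transfer theorem

Let $(\tau_k)$ be a nondecreasing sequence of positive numbers tending to infinity. Put
$$M(T)=\#\{k:\tau_k\le T\},\qquad n_\delta(t)=\#\{k:t<\tau_k<t+\delta\}.$$

**Definition 4.1.** Assume that $M(T+1)\sim M(T)$. The sequence is **thick** if, for every $\delta\in(0,1)$, there are $c,C>0$ such that for every measurable set $E$,
$$c\,d_T(E)-o(1)\le\frac1{M(T)}\int_{E\cap[0,T]}n_\delta(t)\,dt\le C\,d_T(E)+o(1).$$
It is **evenly spread** if, for every $\delta\in(0,1)$,
$$\int_0^T\Big|n_\delta(t)-\frac{\delta M(T)}T\Big|\,dt=o(M(T)).$$

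An evenly spread sequence is thick, with $c=C=\delta$.

Let $(b_k)$ be a bounded sequence. The assumption $M(T+1)\sim M(T)$ has two consequences. First, the averages $\frac1N\sum_{k\le N}b_k$ and $\frac1{M(T)}\sum_{\tau_k\le T}b_k$ have the same limit points, because $M(\tau_N-1)<N\le M(\tau_N)$. Second, for $\delta\in(0,1)$,
$$\int_0^T\sum_{t<\tau_k<t+\delta}b_k\,dt=\delta\sum_{\tau_k\le T}b_k+o(M(T)),\tag{4.1}$$
because each $\tau_k\in[\delta,T]$ contributes exactly $\delta b_k$ to the integral.

**Proposition 4.2.** *The ordinates of any $F\in\mathcal Z$ are thick. If (3.3) holds, they are evenly spread.*

*Proof.* Theorem 3.3 gives $M(T)\asymp T\log T$ and $M(T+1)-M(T)\lesssim\log T$. It also gives $n_\delta(t)\asymp\log T$ on $[\sqrt T,T]$, while the integral of $n_\delta$ over $[0,\sqrt T]$ is $o(M(T))$. This proves thickness.

Under (3.3), Theorem 3.4 and the bound $n_\delta(t)\lesssim\log(t+2)$ imply
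$$\int_0^T\Big|n_\delta(t)-\frac{d\delta}{2\pi}\log T\Big|\,dt=o(T\log T).$$
Taking $b_k=1$ in (4.1), we obtain $M(T)\sim\frac d{2\pi}T\log T$. Hence the ordinates are evenly spread. ∎

For arithmetic progressions, equivalences between continuous and discrete recurrence were proved by Conejero, Müller and Peris [CMP] for semigroups of operators, and by Andersson [An] for universality. The next theorem is in the same spirit.

**Theorem 4.3.** *Let $(U_t)$ be a flow on a metric space $X$ and let $x\in X$.*

*(a) If $(\tau_k)$ is thick, then the frequent points of the orbit of $x$ are exactly its frequent points along $(\tau_k)$.*

*(b) If $(\tau_k)$ is evenly spread and $\frac1T\int_0^T\delta_{U_tx}\,dt$ converges weakly to a probability measure $\nu$, then so does $\frac1N\sum_{k\le N}\delta_{U_{\tau_k}x}$.*

*Proof.* (a) Let $V$ be an open neighbourhood of a point $y$. By joint continuity, there are an open set $W\ni y$ and $\delta\in(0,1)$ such that $U_vW\subset V$ for $|v|\le\delta$. For an open set $O$, write
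$$E_O=\{t\ge0:U_tx\in O\},\qquad M_O(T)=\#\{k:\ \tau_k\le T,\ \tau_k\in E_O\}.$$

If $t\in E_W$, then every $\tau_k\in(t,t+\delta)$ lies in $E_V$. By (4.1) and thickness,
$$\delta\,\frac{M_V(T)}{M(T)}\ge\frac1{M(T)}\int_{E_W\cap[0,T]}n_\delta(t)\,dt-o(1)\ge c\,d_T(E_W)-o(1).$$
So a frequent point is a frequent point along $(\tau_k)$.

Conversely, if some $\tau_k\in(t,t+\delta)$ lies in $E_W$, then $t\in E_V$. Hence
$$\delta\,\frac{M_W(T)}{M(T)}\le\frac1{M(T)}\int_{E_V\cap[0,T]}n_\delta(t)\,dt+o(1)\le C\,d_T(E_V)+o(1),$$
which proves the other implication.

(b) Let $\Psi$ be bounded and continuous on $X$, and put
$$\Psi_\delta(z)=\sup_{0\le v\le\delta}|\Psi(U_vz)-\Psi(z)|.$$
The functions $\Psi_\delta$ are continuous and uniformly bounded, and they tend pointwise to $0$ as $\delta\to0$. Moreover,
$$\Big|\sum_{t<\tau_k<t+\delta}\Psi(U_{\tau_k}x)-n_\delta(t)\Psi(U_tx)\Big|\le n_\delta(t)\Psi_\delta(U_tx).$$
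We integrate over $[0,T]$ and divide by $\delta M(T)$. Since the sequence is evenly spread, replacing $n_\delta(t)$ by $\delta M(T)/T$ on both sides costs $o(1)$. By (4.1),
$$\limsup_{T\to\infty}\Big|\frac1{M(T)}\sum_{\tau_k\le T}\Psi(U_{\tau_k}x)-\int\Psi\,d\nu\Big|\le\int\Psi_\delta\,d\nu .$$
The right-hand side tends to $0$ with $\delta$, by dominated convergence. ∎

### 4.2. Applications to universality

*Proof of Theorem 1.1 and its corollaries.* By Propositions 3.2 and 4.2, the ordinates of $L^{(j)}-a$ are thick. Theorem 1.1 now follows from Theorem 4.3(a) and Lemma 2.1. Combining it with Voronin's theorem gives Corollary 1.2. Corollary 1.3 follows from (B2) and Theorem 4.3(a), applied to $x=\zeta$. ∎

*Proof of Theorem 1.4.* (a) The ordinates of $\zeta$ are evenly spread. By (B1) and Theorem 4.3(b), the continuous and discrete translates have the same limit law $\nu$. The map $g\mapsto\sup_K|g-f|$ is continuous on $H(\Omega_0)$, and all but countably many of its level sets are $\nu$-null. For every such level $\varepsilon$, both densities exist and equal $\nu\{g:\sup_K|g-f|<\varepsilon\}$.

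(b) For $m\ge1$, let $G_m$ be the set of $t\ge2$ such that $(t,t+m/\log t)$ contains no $\gamma_k^*$. These sets decrease with $m$, and we claim that their upper densities tend to $0$. Otherwise there are $\eta>0$ and $T_m\uparrow\infty$ with $d_{T_m}(G_m)\ge\eta$. Choose a positive function $\Phi$ increasing to infinity with $\Phi(T_m)\le m$. The exceptional set in (Z2) then contains $G_m\cap[0,T_m]$ for every $m$, which is impossible.

Let $y$ be a frequent point of the orbit of $D$, and take $V,W,\delta$ as in the proof of Theorem 4.3(a). By the claim, we can fix $m$ so that $E_W\setminus G_m$ has positive lower density. Let $T$ be so large that $2m/\log T<\delta$.

For each $t\in(E_W\setminus G_m)\cap[\sqrt T,T-1]$, the interval $(t,t+2m/\log T)$ contains some $\gamma_k^*$, and this ordinate belongs to $E_V\cap[0,T]$. A given $\gamma_k^*$ arises from a set of $t$ of measure at most $2m/\log T$. Thus $E_V\cap[0,T]$ contains $\gtrsim T\log T$ of the $\gamma_k^*$. Their total number up to $T$ is at most $N(T)\lesssim T\log T$. Hence $y$ is a frequent point along $(\gamma_k^*)$, and Lemma 2.1 completes the proof. ∎

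**Example 4.4.** Bayart and Kouroupis [BK] proved that $\sum_n(-1)^np_n^{-s}$, where $p_n$ is the $n$th prime, is strongly universal in $\Omega_0$. By Theorem 1.1, it is strongly universal along the ordinates of every $L$-function.

**Example 4.5.** Theorem 4.3 applies equally to the flow $(g_l)\mapsto(g_l(\cdot+ih_lt))$ on $H(\Omega_1)\times\dots\times H(\Omega_r)$. Joint universality therefore transfers in the same way. For instance, Dirichlet $L$-functions with pairwise inequivalent characters are jointly universal (see [St]), so they are jointly universal along the ordinates of any $F\in\mathcal Z$.

## 5. Proof of Theorem 1.5

For a function $g$ on $[0,\infty)$, set
$$\|g\|_p=\limsup_{T\to\infty}\Big(\frac1T\int_0^T|g|^p\Big)^{1/p},\qquad
\Delta_T(g)=\frac1T\Big(\sum_{\gamma_k\le T}g(\gamma_k)-\frac1\pi\int_0^Tg(t)\theta'(t)\,dt\Big).$$
The second term in Theorem 1.5 is smaller than the first by a factor $\log T$. We therefore need to approximate inside $\Delta_T$ without losing a logarithm.

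**Lemma 5.1.** *Let $g$ be of class $C^2$, with $g(t),g'(t)=O(t^\alpha)$ for some $\alpha<1$. Then*
$$\limsup_{T\to\infty}|\Delta_T(g)|\le\|S_1\|_4\,\|g''\|_{4/3}.$$

*Proof.* Two integrations by parts give
$$T\Delta_T(g)=\int_0^Tg\,dS=\big[gS-g'S_1\big]_0^T+\int_0^Tg''(t)S_1(t)\,dt .$$
The boundary terms are $o(T)$ by (Z1). We apply Hölder's inequality to the integral. ∎

Fix $s\in\Omega_0$, and put
$$Z(t)=\zeta(s+it),\qquad Z_m(t)=\zeta_m(s+it),\qquad g=|Z|^2,\qquad g_m=|Z_m|^2.$$

**Lemma 5.2.** *We have $\lim_{m\to\infty}\limsup_{T\to\infty}|\Delta_T(g-g_m)|=0$.*

*Proof.* By the convexity bound for $\zeta$, both $g$ and $g'$ are $O(t^{1/2})$. By Lemma 5.1 and (Z1), it suffices to show that $\|g''-g_m''\|_{4/3}\to0$.

Let $0\le j\le2$. Cauchy's formula on a small circle and (Z5) give $\|Z^{(j)}\|_4<\infty$ and $\|Z^{(j)}-Z_m^{(j)}\|_2\to0$. Expanding the square of the Dirichlet polynomial $Z_m^{(j)}$, we also find
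$$\|Z_m^{(j)}\|_4^4\le\sum_{n\ge1}\Big(\sum_{ab=n}1\Big)^2\frac{(1+\log n)^{4j}}{n^{2\sigma}}<\infty,$$
uniformly in $m$. Now differentiate twice the identity
$$g-g_m=(Z-Z_m)\overline Z+Z_m\overline{(Z-Z_m)}.$$
Each resulting term is the product of a factor tending to $0$ for $\|\cdot\|_2$ and a factor bounded for $\|\cdot\|_4$. Since $\frac12+\frac14=\frac34$, Hölder's inequality concludes the proof. ∎

*Proof of Theorem 1.5.* By (Z1), $\Delta_T(1)\to0$. For $x>1$, an integration by parts gives $\int_0^Tx^{it}\theta'(t)\,dt=O(\log T)$. Hence (Z3) and complex conjugation yield
$$\lim_{T\to\infty}\Delta_T(x^{\pm it})=-\frac{\Lambda(x)}{2\pi\sqrt x}.$$

We apply this to
$$g_m(t)=\sum_{a,b\le m}a^{-s}b^{-\bar s}(b/a)^{it}.$$
Only the pairs for which $a/b$ or $b/a$ is a prime power $\ell$ contribute. Therefore
$$\lim_{T\to\infty}\Delta_T(g_m)=-\frac1\pi\,\Re\sum_{n\ell\le m}\frac{\Lambda(\ell)}{n^{2\sigma}\ell^{s+1/2}} .$$
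Since $\sigma>1/2$, the double series converges absolutely. Letting $m\to\infty$ and using Lemma 5.2, we get
$$\lim_{T\to\infty}\Delta_T(g)=\frac{\zeta(2\sigma)}\pi\,\Re\frac{\zeta'}{\zeta}\Big(s+\frac12\Big).$$

Finally, (Z4) and an integration by parts give
$$\frac1\pi\int_0^Tg(t)\theta'(t)\,dt=\zeta(2\sigma)\frac{T}{2\pi}\log\frac T{2\pi e}+o(T).$$
The theorem follows from the last two formulas. ∎

## 6. Faster shifts and further discussion

For $\zeta$, windows much shorter than those of Section 3 are controlled by an unconditional estimate of Fujii [Fu] (see also [Ti, §9.25]):
$$\int_0^T|S(t+y)-S(t)|^2dt\lesssim T\log(3+y\log T),\qquad0\le y\le1.\tag{6.1}$$

This estimate implies the weak Montgomery conjecture. Indeed, with $y=2c/\log T$ it gives $\int_0^T(N(t+y)-N(t))^2dt\lesssim T$. Each pair counted in (1.1) contributes at least $y/2$ to this integral, so there are $O(T\log T)$ such pairs. Together with [GLM], this is a second proof of the first assertion of Corollary 1.2. It does not give Theorem 1.1, because no analogue of (6.1) is known for general $L$-functions.

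Estimate (6.1) also allows us to stretch the ordinates almost until their mean spacing is constant.

**Proposition 6.1.** *Let $(\gamma_k)$ be the ordinates of $\zeta$ and let $0<\alpha<1$. Then $\tau_k=\gamma_k(\log\gamma_k)^\alpha$ is evenly spread. Consequently, the conclusions of Theorem 1.1 and Theorem 1.4(a) hold for the shifts $h\tau_k$.*

*Proof.* Put $\varphi(v)=v(\log v)^\alpha$ and $T=\varphi(X)$. Then $M(T)=N(X)$, so that
$$M(T+1)\sim M(T),\qquad \frac{M(T)}T\sim\frac{(\log X)^{1-\alpha}}{2\pi}.$$
In the integral defining even spread, the range $t\le\varphi(X/\log X)$ contributes $O(X)=o(M(T))$.

In the remaining range, write $t=\varphi(v)$ with $X/\log X\le v\le X$. Then $\varphi'\sim(\log X)^\alpha$ uniformly on $[v,v+1]$. Fix $\varepsilon\in(0,1)$ and put $y_\pm=(1\pm\varepsilon)\delta(\log X)^{-\alpha}$. For large $X$, the number $n_\delta(t)$ lies between the two quantities
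$$N(v+y_\pm)-N(v)=(1\pm\varepsilon+o(1))\frac{\delta M(T)}T+S(v+y_\pm)-S(v).$$
By (6.1) and the Cauchy–Schwarz inequality, the differences of $S$ contribute $O(T\sqrt{\log\log X})=o(M(T))$ to the integral in $t$. The whole integral is thus at most $(\varepsilon\delta+o(1))M(T)$, and $\varepsilon$ is arbitrary. ∎

This argument stops at $\alpha=1$, where a window of fixed length contains a bounded number of shifts on average.

**Question 6.2.** Is $\zeta$ universal along the normalised ordinates $\theta(\gamma_k)/\pi$?

In large degree we have proved thickness only, since (3.3) is not known there.

**Question 6.3.** Are the ordinates of every $L$-function evenly spread? By Theorem 4.3(b), this would imply that they are uniformly distributed modulo one.
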